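\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\cst}{$\mathrm{C}^*$}
\newcommand{\wst}{$\mathrm{W}^*$}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
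\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Linf}{\mathrm{L}^\infty}
\newcommand{\Ltwo}{\mathrm{L}^2}
\numberwithin{equation}{section}

\begin{document}

\title{Splitting of Co-dual Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzak and So{\l}tan proved that an embeddable \wst-quantum $\GG$-space and its co-dual are relative commutants of one another. We study the von Neumann algebra which they generate together. For every regular locally compact quantum group we show that it is their spatial tensor product. This is a quantum version of the existence of a measurable cross-section for $G\to G/H$, and it requires no quantum subgroup. We obtain the same result for semi-regular bicrossed products of groups. Finally we show that the statement is false for general locally compact quantum groups, by giving a counterexample for an adelic bicrossed product.
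\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A closed subgroup $H$ of a second countable locally compact group $G$ gives rise to two commuting von Neumann algebras on $\Ltwo(G)$, namely $\Linf(G/H)$ and the algebra generated by the right shifts by $H$. There are two basic facts about this pair. The first is the duality of Takesaki and Tatsuuma \cite{TT}: each algebra is a relative commutant of the other. The second comes from the existence of a Borel cross-section \cite{Mackey}: the algebras act on the two factors of a decomposition $\Ltwo(G)\cong\Ltwo(G/H)\tens\Ltwo(H)$. It underlies Green's description of imprimitivity algebras \cite{Green}.

Kasprzak and So{\l}tan extended the first fact to all locally compact quantum groups $\GG$. For an embeddable \wst-quantum $\GG$-space $\XX$, i.e.~a coideal $\Linf(\XX)\subset\Linf(\GG)$, they defined the co-dual $\dd\XX$ by $\Linf(\dd\XX)=\Linf(\XX)'\cap\Linf(\hh\GG)$ and proved that the co-dual of $\dd\XX$ is $\XX$ (\cite[Theorem 3.9]{KS}). Co-duality has since been applied to quantum subgroups and idempotent states (\cite{KK,KKS}), and De Ro has refined it to an equivariant Morita equivalence between $\GG\ltimes\Linf(\XX)$ and $\Linf(\dd\XX)$ (\cite{DeRo}). These results describe one algebra through the commutant of the other. They do not identify the algebra generated by both.

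This paper is about the second fact. We call $\XX$ \emph{split} if multiplication extends to an isomorphism
\[
\Linf(\XX)\vtens\Linf(\dd\XX)\longrightarrow\bigl(\Linf(\XX)\cup\Linf(\dd\XX)\bigr)''.
\]
Splitting is easy to obtain for quotients by closed quantum subgroups and for compact or discrete $\GG$ (Example \ref{easy}). For finite-dimensional Hopf algebras, Skryabin's freeness theorem \cite{Skryabin} is an algebraic relative. We know of no earlier result for general coideals. We prove that
\begin{itemize}
\item[$\blacktriangleright$] if $\GG$ is regular then every $\XX$ is split (Theorem \ref{main}),
\item[$\blacktriangleright$] the same is true if $\GG$ is a semi-regular bicrossed product of groups (Theorem \ref{semi}),
\item[$\blacktriangleright$] there is a locally compact quantum group with a non-split $\XX$ (Theorem \ref{counter}).
\end{itemize}
The first statement involves no assumption of separability, amenability or invariance of $\Linf(\XX)$ under the scaling group. The last one shows that splitting, unlike co-duality, does not follow from the axioms of a locally compact quantum group. We have not been able to decide whether semi-regularity alone is sufficient.

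Section \ref{prel} fixes the notation and lists the results we use. In Section \ref{splitSect} we show that splitting is equivalent to a measurable form of the strong embeddability of \cite[Section 7]{KS}, and that it follows once a single non-zero operator of finite rank can be written as a row over $\Linf(\GG)$ times a column over $\Linf(\hh\GG)$. Such an operator is produced for regular $\GG$ in Section \ref{regSect}. The analog of the quotient by the diagonal subgroup from \cite[Section 6]{KS} enters the proof as a tool. Section \ref{bicSect} treats bicrossed products and ends with the counterexample.

\section{Preliminaries}\label{prel}

We follow the conventions of \cite{KS} and refer to \cite{KV} for the general theory. Scalar products are linear in the first variable, $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. Square brackets denote the norm-closed linear span. Given a locally compact quantum group $\GG$ we write
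\[
\sH=\Ltwo(\GG),\quad\sM=\Linf(\GG),\quad\hh\sM=\Linf(\hh\GG),\quad\sA=\C_0(\GG),\quad\hh\sA=\C_0(\hh\GG).
\]
We have $\sM\cap\hh\sM=\CC1$. The modular conjugations $J,\hh J$ satisfy $\hh J\sA\hh J=\sA$ and $J\hh\sA J=\hh\sA$. We put $\sA^c=J\sA J\subset\sM'$ and $\hh\sA^c=\hh J\hh\sA\hh J\subset\hh\sM'$.

The Kac-Takesaki operator $W\in\hh\sM\vtens\sM$ and its left version $V\in\sM\vtens\hh\sM'$ satisfy
\[
\begin{gathered}
\Delta(x)=W(x\tens1)W^*=V^*(1\tens x)V,\\
(\id\tens\Delta)W=W_{12}W_{13},\qquad(\hh\Delta\tens\id)W=W_{23}W_{13},\qquad(\Delta\tens\id)V=V_{13}V_{23}.
\end{gathered}
\]
They are multipliers of $\hh\sA\tens\sA$ and $\sA\tens\hh\sA^c$ respectively, and their slices are dense in the corresponding tensor factors. The same operators for $\hh\GG$ are $\hh W=\Sigma W^*\Sigma$ and $\hh V\in\hh\sM\vtens\sM'$, where $\Sigma$ is the flip.

By \cite[Proposition 2.6]{BSV}, $\GG$ is \emph{regular} in the sense of \cite{BS} if and only if $[\sA\hh\sA]=\cK(\sH)$, and \emph{semi-regular} if and only if $[\sA\hh\sA]\supset\cK(\sH)$. Conjugating by $\hh J$ and by $J$ we see that for regular $\GG$
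\begin{equation}\label{reg}
[\sA\hh\sA]=[\sA\hh\sA^c]=[\sA^c\hh\sA]=\cK(\sH),
\end{equation}
and the same holds with the factors in the opposite order.

An \emph{embeddable \wst-quantum $\GG$-space} $\XX$ is given by a unital von Neumann subalgebra $\sN=\Linf(\XX)$ of $\sM$ such that $\Delta(\sN)\subset\sM\vtens\sN$. The algebra $\dd\sN=\sN'\cap\hh\sM$ defines the embeddable \wst-quantum $\hh\GG$-space $\dd\XX$, and $\dd\sN'$ is the crossed product $\GG\ltimes\sN$ (\cite[Proposition 3.5, Remark 3.8]{KS}).

We will need the canonical implementation of Vaes \cite[Sections 2--4]{Vaes}. Let $\alpha\colon\sN\to\sM\vtens\sN$ be an action of $\GG$ on an arbitrary von Neumann algebra $\sN$, which acts standardly on $\Ltwo(\sN)$ with conjugation $J_\sN$. The crossed product $\GG\ltimes\sN$ is generated by $\alpha(\sN)$ and $\hh\sM'\tens1$. Let $\hh\varphi$ be the left Haar weight of $\hh\sM'$, with GNS map $\hh\Lambda$ into $\sH$ and conjugation $J_{\hh\varphi}$. Then the following hold.
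\begin{enumerate}
\item[(I1)] There is a unitary $\dd W$ on $\sH\tens\sH$ such that
\[
T(z)=(\hh\varphi\tens\id\tens\id)\bigl(\dd W_{12}(1\tens z)\dd W_{12}^*\bigr)
\]
is an operator valued weight from $\GG\ltimes\sN$ to $\alpha(\sN)$. For an n.s.f.~weight $\theta$ on $\sN$, the dual weight $\dd\theta=\theta\circ\alpha^{-1}\circ T$ is n.s.f.~and has a GNS map $\dd\Lambda$ into $\sH\tens\Ltwo(\sN)$ with
\[
\dd\Lambda\bigl((b\tens1)\alpha(x)\bigr)=\hh\Lambda(b)\tens\Lambda_\theta(x),\qquad b\in\mathfrak N_{\hh\varphi},\ x\in\mathfrak N_\theta.
\]
\item[(I2)] Let $\dd J$ be the modular conjugation of $\dd\theta$. The \emph{canonical implementation} $U=\dd J(J_{\hh\varphi}\tens J_\sN)$ does not depend on $\theta$. It satisfies $\alpha(x)=U(1\tens x)U^*$ and is a representation of $\GG$, i.e.~$(\Delta\tens\id)U=U_{23}U_{13}$.
\item[(I3)] The canonical implementations of the left and right actions of $\GG$ on itself are $V^*$ and $W$ (see \cite[Section 5]{KKS}; a right action is regarded as an action of $\GG^\op$).
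\end{enumerate}
Since $\dd J^2=1$, it follows from (I2) that $\dd J\alpha(x)=(1\tens J_\sN xJ_\sN)\dd J$.

\section{Split embeddable \wst-quantum $\GG$-spaces}\label{splitSect}

\begin{definition}
Commuting von Neumann algebras $\sN$ and $\sR$ are \emph{in tensor position} if $x\tens y\mapsto xy$ extends to an isomorphism $\sN\vtens\sR\to(\sN\cup\sR)''$. An embeddable \wst-quantum $\GG$-space $\XX$ is \emph{split} if $\Linf(\XX)$ and $\Linf(\dd\XX)$ are in tensor position.
\end{definition}

The name is borrowed from the theory of split inclusions \cite{DL}. By \cite[Theorem 3.9]{KS}, $\XX$ is split if and only if $\dd\XX$ is.

\begin{theorem}\label{equiv}
Let $\GG$ be a locally compact quantum group, let $\XX$ be an embeddable \wst-quantum $\GG$-space and put $\sN=\Linf(\XX)$. The following are equivalent:
\begin{enumerate}
\item\label{e1} $\XX$ is split;
\item\label{e2} there are $\omega\in\B(\sH)_*$ and a non-zero $\phi\in(\sN\vtens\dd\sN)_*$ such that $\omega(xy)=\phi(x\tens y)$ for all $x\in\sN$, $y\in\dd\sN$;
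\item\label{e3} there are a non-zero Hilbert space $\sL$ and a unitary $S\in\B(\sL\tens\sH)\vtens\sN$ such that
\[
1\tens\Delta(x)=S(1\tens x\tens1)S^*,\qquad x\in\sN;
\]
\item\label{e4} whenever $\alpha$ is an action of $\GG$ on a von Neumann algebra containing $\sN$ unitally and $\alpha|_\sN=\Delta|_\sN$, every von Neumann algebra $\sR$ of fixed points commuting with $\sN$ is in tensor position with $\sN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \eqref{e1} implies \eqref{e2}.

\eqref{e2}$\Rightarrow$\eqref{e1}. We use ergodicity as in \cite[Proposition 3.1]{KS}. Let $\mathsf Q$ be the von Neumann algebra on $\sH\oplus(\sH\tens\sH)$ generated by the operators $xy\oplus(x\tens y)$ with $x\in\sN$, $y\in\dd\sN$. Restriction to the summands gives normal surjections $\pi_1$ onto $(\sN\cup\dd\sN)''$ and $\pi_2$ onto $\sN\vtens\dd\sN$. We must show that both are injective. Write $\ker\pi_2=\mathsf Q(p\oplus0)$ and $\ker\pi_1=\mathsf Q(0\oplus q)$ with central projections of $\mathsf Q$.

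The map $\gamma(t)=(V\oplus V_{12})^*(1\tens t)(V\oplus V_{12})$ acts by $\Delta$ on the copy of $\sN$ in $\mathsf Q$ and trivially on the copy of $\dd\sN$. Hence $\gamma(\mathsf Q)\subset\sM\vtens\mathsf Q$. The projection $\gamma(p\oplus0)$ is annihilated by $\id\tens\pi_2$, so $V^*(1\tens p)V\leq1\tens p$. Thus the range of $p$ is invariant under the slices of $V^*$. These are weakly dense in $\hh\sM'$, so $p\in\hh\sM$. In the same way $q$ commutes with $\hh\sM'\tens1$. Using $\hh V\oplus\hh V_{13}$ instead, we find that $p\in\sM$ and that $q$ commutes with $1\tens\sM'$. Since $q\in\sM\vtens\hh\sM$ and $\sM\cap\hh\sM=\CC1$, both $p$ and $q$ are scalars.

If either of them is $1$, then $\mathsf Q$ contains all $0\oplus(x\tens y)$. As $\omega\circ\pi_1=\phi\circ\pi_2$, this forces $\phi=0$. Therefore $p=q=0$.

\eqref{e1}$\Rightarrow$\eqref{e3}. For $z\in\sN'$ the operator $W^*(1\tens z)W\in\hh\sM\vtens\B(\sH)$ commutes with $\sN\tens1$, so it belongs to $\dd\sN\vtens\B(\sH)$. By \eqref{e1} the map
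\[
x\tens z\longmapsto W\bigl((x\tens1)\,W^*(1\tens z)W\bigr)W^*=\Delta(x)(1\tens z)
\]
extends to a faithful normal representation of $\sN\vtens\sN'$. Any two faithful normal representations have unitarily equivalent amplifications. So for some $\sL$ there is a unitary $S$ with $S(1\tens x\tens z)S^*=1\tens\Delta(x)(1\tens z)$. Taking $x=1$ shows that $S\in\B(\sL\tens\sH)\vtens\sN$.

\eqref{e3}$\Rightarrow$\eqref{e4}. The unitary $S$ commutes with $1\tens1\tens\sR$. Hence the injective normal homomorphism $t\mapsto S^*(1\tens\alpha(t))S$ sends $xr$ to $1\tens x\tens r$ for $x\in\sN$, $r\in\sR$.

\eqref{e4}$\Rightarrow$\eqref{e1}. Use the action $t\mapsto V^*(1\tens t)V$ on $\B(\sH)$, which fixes $\hh\sM$.
\end{proof}

Condition \eqref{e3} is a stable, measurable form of strong embeddability, which was proposed in \cite[Definition 7.3]{KS} as the analog of triviality of the bundle $G\to G/H$. Classically, $S$ is the right shift by a measurable cross-section.

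\begin{remark}\label{green}
If $\XX$ is split, then for some $\sL$ there is a unitary $\sL\tens\sH\to\sL\tens\Ltwo(\sN)\tens\Ltwo(\dd\sN)$ carrying $1\tens xy$ to $1\tens x\tens y$. Taking the commutant of $\dd\sN$ we get a stable analog of Green's theorem:
\[
\B(\sL)\vtens(\GG\ltimes\sN)\cong\B\bigl(\sL\tens\Ltwo(\sN)\bigr)\vtens\dd\sN^\op.
\]
The information beyond Morita equivalence is that this isomorphism sends $1\tens x$ to $1\tens x\tens1$ for $x\in\sN$. In particular the relative commutant of $\sN$ in $\GG\ltimes\sN$ is stably isomorphic to $(\sN\vtens\dd\sN)^\op$.
\end{remark}

\begin{example}\label{easy}
\noindent\begin{enumerate}
\item If $\dd\sN$ has a minimal projection, then any vector state supported under it satisfies \eqref{e2}, and likewise for $\sN$. This covers compact and discrete $\GG$.
\item Let $\XX=\GG/\HH$ be of quotient type, so that $\dd\sN$ is the image of the normal inclusion $\gamma\colon\Linf(\hh\HH)\to\hh\sM$. After amplification $\gamma$ is spatial, so the Kac-Takesaki operator of $\hh\HH$ yields \eqref{e3} for $\dd\XX$ (see the proof of \cite[Proposition 4.8]{KS}). Hence $\XX$ is split.
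\end{enumerate}
\end{example}

To treat all $\XX$ at once we use a property of $\GG$ alone.

\begin{definition}\label{frp}
We say that $\GG$ has the \emph{finite rank property} if there are a Hilbert space $\sL$, operators $X\in\sM\vtens\B(\sL)$, $Y\in\hh\sM\vtens\B(\sL)$ and $\phi\in\B(\sL)_*$ such that $(\id\tens\phi)(XY)$ is non-zero and has finite rank.
\end{definition}

Taking adjoints shows that the order of $X$ and $Y$ does not matter. The model for this definition is the Heisenberg algebra of an algebraic quantum group, which consists of operators of finite rank (\cite{VD}).

\begin{proposition}\label{frsplit}
If $\GG$ has the finite rank property, then every embeddable \wst-quantum $\GG$-space is split.
\end{proposition}

\begin{proof}
Conjugating by $J\hh J$ we obtain $X\in\sM'\vtens\B(\sL)$ and $Y\in\hh\sM'\vtens\B(\sL)$ such that
\[
k=(\id\tens\phi)(XY)=\sum_{j=1}^n\langle\,\cdot\,,\zeta_j'\rangle\zeta_j\neq0.
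\]
Choose $\xi,\eta$ with $\langle k\xi,\eta\rangle\neq0$ and define $\omega\in\B(\sH)_*$ by $\omega(t)=(\omega_{\xi,\eta}\tens\phi)\bigl(X(t\tens1)Y\bigr)$. For $x\in\sM$ and $y\in\hh\sM$ we have
\[
\omega(xy)=\langle xky\xi,\eta\rangle=\sum_{j=1}^n\langle x\zeta_j,\eta\rangle\langle y\xi,\zeta_j'\rangle.
\]
Since $\omega(1)\neq0$, condition \eqref{e2} of Theorem \ref{equiv} holds for every $\XX$.
\end{proof}

\section{The regular case}\label{regSect}

Regularity says that operators of finite rank are norm limits of sums $\sum x_iy_i$ with $x_i\in\sM$, $y_i\in\hh\sM$. It gives no bound on the row $(x_i)$ and the column $(y_i)$, and such a bound is what Definition \ref{frp} asks for. We will get it by proving that a certain convolution operator is compact on an $\mathrm L^1$-space.

\subsection{Canonical implementations}

The first lemma turns $\Ltwo$-estimates into estimates in the norm of a von Neumann algebra. As in Day's classical argument on amenability, we pass from a smoothed state to its square root. The interpolation step is of the kind used by Uhlmann \cite{Uhlmann}. Regularity is not needed here.

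\begin{lemma}\label{day}
Let $\alpha$ be an action of a locally compact quantum group $\GG$ on a von Neumann algebra $\sN$, with canonical implementation $U$. Let $(y_i)$ be a bounded net in $\sN$ such that $\|y_ic\|\to0$ for every slice $c=(\rho\tens\id)U$, $\rho\in\B(\sH)_*$. Then $\|(\rho\tens\id)\alpha(y_i^*y_i)\|\to0$ for every $\rho\in\B(\sH)_*$.
\end{lemma}

\begin{proof}
For $\omega\in\B(\sH)_*^+$ define a normal weight on $\B(\sH)$ by
\[
\chi_\omega(t)=\hh\varphi\bigl((\id\tens\omega)(\dd W(1\tens t)\dd W^*)\bigr).
\]
Let $\mathcal D$ be the set of $\eta\in\sH$ such that $\omega_\eta\leq\chi_\omega$ for some $\omega$. A normal weight is the supremum of the normal positive functionals below it, and those are sums of vector functionals. So all $\chi_\omega$ vanish on the projection onto $\mathcal D^\perp$. As $\hh\varphi$ is faithful, $\mathcal D$ is total.

Fix $\eta,\eta'\in\mathcal D$ and $b\in\mathfrak N_{\hh\varphi}\cap\mathfrak N_{\hh\varphi}^*$. Since $\chi_\omega$ is additive in $\omega$, we can choose $\omega$ so that $\omega_\eta$ and $\omega_{\eta'}$ are dominated by both $\omega$ and $\chi_\omega$. Put
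\[
\xi=J_{\hh\varphi}\hh\Lambda(b^*),\qquad c=(\omega_{\xi,\hh\Lambda(b)}\tens\id)U.
\]
We will prove that for all $y\in\sN$ and all normal states $\mu$ of $\sN$
\begin{equation}\label{dayineq}
\bigl|\mu\bigl((\omega_{\eta,b^*\eta'}\tens\id)\alpha(y)\bigr)\bigr|^2\leq\|\eta\|\,\|\eta'\|\,\omega(1)\,\|y\|\,\|y^*c\|.
\end{equation}
The lemma follows by taking $y=y_i^*y_i$, because the norm is at most twice the numerical radius and the functionals $\omega_{\eta,b^*\eta'}$ are total in $\B(\sH)_*$.

Let $\nu=(\omega\tens\mu)\circ\alpha$ and let $p$ be the support of $\nu$. Adding to $\nu$ an n.s.f.~weight on $(1-p)\sN(1-p)$ we get an n.s.f.~weight $\theta\geq\nu$ with $p$ in its centralizer. The vector $v=\Lambda_\theta(p)$ satisfies $pv=J_\sN v=v$ and $\|v\|^2=\omega(1)$. By (I1), for positive $z\in\GG\ltimes\sN$ we have
\[
(\omega_\eta\tens\mu)(z)\leq\chi_\omega\bigl((\id\tens\mu)z\bigr)=(\omega\tens\mu)\bigl(T(z)\bigr)=\nu\bigl(\alpha^{-1}(T(z))\bigr)\leq\dd\theta(z),
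\]
and the same is true for $\eta'$. Let $\nabla$ be the modular operator of $\dd\theta$ and put $\ell=\omega_{\eta,\eta'}\tens\mu$. For $z\in\mathfrak N_{\dd\theta}\cap\mathfrak N_{\dd\theta}^*$ the Cauchy-Schwarz inequality gives
\[
|\ell(z)|\leq\|\eta'\|\,\|\dd\Lambda(z)\|,\qquad|\ell(z)|\leq\|\eta\|\,\|\dd\Lambda(z^*)\|=\|\eta\|\,\|\nabla^{1/2}\dd\Lambda(z)\|.
\]
The first estimate shows that $\ell(z)=\langle\dd\Lambda(z),w\rangle$ with $\|w\|\leq\|\eta'\|$. The vectors $\dd\Lambda(z)$ form a core for $\nabla^{1/2}$, so the second one shows that $w$ is in the domain of $\nabla^{-1/2}$ and $\|\nabla^{-1/2}w\|\leq\|\eta\|$. Therefore $\|\nabla^{-1/4}w\|^2\leq\|\eta\|\|\eta'\|$ and
\begin{equation}\label{interp}
|\ell(z)|^2\leq\|\eta\|\|\eta'\|\,\|\nabla^{1/4}\dd\Lambda(z)\|^2=\|\eta\|\|\eta'\|\,\bigl\langle\dd\Lambda(z),\dd J\dd\Lambda(z^*)\bigr\rangle.
\end{equation}

Take $z=\alpha(p)(b\tens1)\alpha(yp)$. Since $\omega_\eta,\omega_{\eta'}\leq\omega$, both $\omega_\eta\tens\mu$ and $\omega_{\eta'}\tens\mu$ vanish on $\alpha(1-p)$. Thus $\ell(z)=\ell\bigl((b\tens1)\alpha(y)\bigr)$, and $|\ell(z)|^2$ is the left hand side of \eqref{dayineq}. Put $y'=J_\sN py^*J_\sN\in\sN'$. By (I1) and (I2)
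\[
\dd\Lambda(z)=\alpha(p)\bigl(\hh\Lambda(b)\tens yv\bigr),\qquad
\dd J\dd\Lambda(z^*)=\dd J\alpha(py^*)\bigl(\hh\Lambda(b^*)\tens v\bigr)=(1\tens y')U(\xi\tens v).
\]
The projection $\alpha(p)=U(1\tens p)U^*$ commutes with $1\tens y'$ and fixes $U(\xi\tens v)$. Hence
\[
\bigl\langle\dd\Lambda(z),\dd J\dd\Lambda(z^*)\bigr\rangle=\langle yv,y'cv\rangle=\langle v,y'y^*cv\rangle\leq\omega(1)\,\|y\|\,\|y^*c\|.
\]
Together with \eqref{interp} this proves \eqref{dayineq}.
\end{proof}

We will apply Lemma \ref{day} to the diagonal example of \cite[Section 6]{KS}. Let $\KK$ be a locally compact quantum group with right and left Kac-Takesaki operators $\WW$ and $\VV$. Regard $\Delta_\KK^{(2)}=(\Delta_\KK\tens\id)\circ\Delta_\KK$ as an action of $\KK\times\KK^\op$ on $\Linf(\KK)$, with the first leg belonging to $\KK$ and the third to $\KK^\op$. The next lemma is an instance of the functoriality of canonical implementations (cf.~\cite[Corollary 5.9]{Krajczok}). We include a direct argument.

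\begin{lemma}\label{bireg}
The canonical implementation of $\Delta_\KK^{(2)}$ is $\VV_{12}^*\WW_{23}$.
\end{lemma}

\begin{proof}
Being a representation of a direct product, the canonical implementation $U$ is a product $U_rU_l$ of commuting representations: $U_l$ of $\KK$ on the legs $1,2$, and $U_r$ of $\KK^\op$ on the legs $2,3$. The crossed product by $\KK\times\KK^\op$ coincides with the crossed product of $\KK\ltimes\Linf(\KK)$ by the action $\id\tens\Delta_\KK$ of $\KK^\op$. The formulas in (I1) show that the dual weight and its GNS map are also obtained by iteration. By (I2) and (I3) we therefore have $U=X\VV_{12}^*$, where $X$ is the canonical implementation of $\id\tens\Delta_\KK$.

Thus $X=U_ru$, where the unitary $u=U_l\VV_{12}$ is trivial on the third leg. Both $U_r$ and $U_ru$ are representations of $\KK^\op$, so applying the comultiplication to the third leg gives $u=1$. This means that $U_l=\VV_{12}^*$. Iterating in the other order gives $U_r=\WW_{23}$.
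\end{proof}

\subsection{Twisted convolution}

\begin{theorem}\label{main}
Every regular locally compact quantum group $\GG$ has the finite rank property. Consequently every embeddable \wst-quantum $\GG$-space $\XX$ is split:
\[
\bigl(\Linf(\XX)\cup\Linf(\dd\XX)\bigr)''\cong\Linf(\XX)\vtens\Linf(\dd\XX),\qquad xy\longmapsto x\tens y.
\]
\end{theorem}

\begin{proof}
Let $\KK=\GG\times\hh\GG$, so that $\Linf(\KK)=\sM\vtens\hh\sM$ acts on $\Ltwo(\KK)=\sH\tens\sH$. Plain indices will refer to copies of $\sH$ and indices in square brackets to copies of $\Ltwo(\KK)$. The Kac-Takesaki operators of $\KK$ are $\WW=W_{13}\hh W_{24}$ and $\VV=V_{13}\hh V_{24}$. Let
\[
\Omega=W_{23}\in\Linf(\KK)\vtens\Linf(\KK),\qquad\Omega^{(2)}=\Omega_{[12]}(\Delta_\KK\tens\id)(\Omega).
\]
(Up to conventions, $\Omega$ is the cocycle which defines the quantum double, see \cite{BV}.) With one more copy of $\sH$, numbered $0$, put $Z=W_{01}\hh W_{02}$ and
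\[
\sigma\colon\Linf(\KK)_*\longrightarrow\B(\sH),\qquad\sigma(\phi)=(\id\tens\phi)Z.
\]
The range $E$ of $\sigma$ is a dense subspace of $[\hh\sA\sA]=\cK(\sH)$. We give it the quotient norm, which is complete and dominates the operator norm. It suffices to find a non-zero operator of finite rank in $E$.

Choose $e=\sigma(\phi_0)$ at distance less than $\frac12$ from a projection of rank one. By continuity of Riesz projections, the spectral radius $r$ of $e$ is positive. Define a normal map $\Psi$ on $\Linf(\KK)$ by
\[
\Psi(z)=(\phi_0\tens\id\tens\phi_0)\bigl(\Omega^{(2)}\Delta_\KK^{(2)}(z)\bigr).
\]
The formula for $(\hh\Delta\tens\id)W$ reads $\hh W_{02}W_{03}=W_{23}W_{03}\hh W_{02}$, and so $Z_{012}Z_{034}=(1\tens\Omega)(\id\tens\Delta_\KK)(Z)$. Using this twice we get
\begin{equation}\label{conv}
\sigma(\phi\circ\Psi)=e\,\sigma(\phi)\,e,\qquad\phi\in\Linf(\KK)_*.
\end{equation}
We will show that $\Psi^2$ is compact. Let $U=\VV_{[12]}^*\WW_{[23]}$. Slices of operators on $\Ltwo(\KK)^{\tens3}$ will be taken over the two outer legs.

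\smallskip
\emph{Step 1: all slices of $\Omega^{(2)}U$ are compact.} Since $(\Delta_\KK\tens\id)\Omega=\VV_{[12]}^*\Omega_{[23]}\VV_{[12]}$, we have
\[
\Omega^{(2)}U=(\Omega\VV^*)_{[12]}(\Omega\WW)_{[23]}.
\]
The map $y\mapsto W^*(1\tens y)W$ is the opposite of $\hh\Delta$, so $W_{23}^*\hh V_{34}^*W_{23}=\hh V_{24}^*\hh V_{34}^*$. As $\hh V_{34}$ commutes with $V_{13}$, we obtain
\[
\Omega\VV^*=W_{23}\hh V_{24}^*V_{13}^*=\hh V_{34}^*\,W_{23}V_{13}^*\,\hh V_{34}.
\]
Next, $W_{23}W_{13}=(\hh\Delta\tens\id)W=\hh V_{12}^*W_{23}\hh V_{12}$ and $\hh V_{12}$ commutes with $\hh W_{24}$. Thus
\[
\Omega\WW=W_{23}W_{13}\hh W_{24}=\hh V_{12}^*\,W_{23}\hh W_{24}\,\hh V_{12}.
\]
It follows that the slices of $\Omega^{(2)}U$ lie in the closed span of
\[
\hh V^*\bigl([\sA\hh\sA^c]\tens1\bigr)\hh V\cdot\hh V^*\bigl(1\tens[\hh\sA\sA]\bigr)\hh V,
\]
which is $\cK(\sH\tens\sH)$ by \eqref{reg}.

\smallskip
\emph{Step 2: if a bounded net $(z_i)$ in $\Linf(\KK)$ tends to $0$ in the weak${}^*$ topology, then $\|\Psi(z_i)c\|\to0$ for every slice $c$ of $U$.} The slices of $U$ lie in the \cst-algebra
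\[
\sD=\bigl[(\hh\sA\tens\sA)(\hh\sA^c\tens\sA^c)\bigr],
\]
and $U$ is a multiplier of $\cK(\Ltwo(\KK))\tens\sD\tens\cK(\Ltwo(\KK))$. For a vector $\xi$ in the tensor product of the outer legs, let $t_\xi\colon\Ltwo(\KK)\to\Ltwo(\KK)^{\tens3}$ be the operator of tensoring with $\xi$. As $\Linf(\KK)$ acts standardly, $\phi_0\tens\phi_0=\omega_{\xi,\eta}$ for some such vectors. Then
\begin{equation}\label{Psi}
\Psi(z)=t_\eta^*\,\Omega^{(2)}\Delta_\KK^{(2)}(z)\,t_\xi=t_\eta^*\,\Omega^{(2)}Uz_{[2]}U^*t_\xi.
\end{equation}
By the multiplier property, $U^*t_\xi c$ is a norm limit of finite sums $\sum_jt_{\xi_j}d_j$ with $d_j\in\sD$. So $\Psi(z)c$ is approximated, uniformly for $\|z\|\leq1$, by the sums $\sum_jk_jzd_j$, where $k_j=t_\eta^*\Omega^{(2)}Ut_{\xi_j}$ is compact by Step 1.

It remains to show that $\|kz_id\|\to0$ for compact $k$ and $d\in\sD$. The algebra $\sA^c\tens\hh\sA^c$ acts non-degenerately, so we may replace $k$ by $ka$ with $a\in\sA^c\tens\hh\sA^c$. Now $a$ commutes with $z_i$, and $ad$ is compact by \eqref{reg}. Hence $kaz_id=kz_i(ad)\to0$ in norm.

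\smallskip
\emph{Step 3: $\Psi^2$ is compact.} Let $(z_i)$ be as in Step 2 and put $y_i=\Psi(z_i)$. By Lemma \ref{bireg} we may apply Lemma \ref{day} to the net $(y_i)$ and the action $\Delta_\KK^{(2)}$. Together with \eqref{Psi} this gives
\[
\|\Psi(y_i)\|^2\leq\|\eta\|^2\,\bigl\|t_\xi^*\Delta_\KK^{(2)}(y_i^*y_i)t_\xi\bigr\|\longrightarrow0.
\]
So $\Psi^2$ is weak${}^*$-to-norm continuous on the unit ball, and therefore compact.

\smallskip
\emph{Step 4: conclusion.} We argue as in the theory of compact Banach algebras \cite{Alexander}. By Schauder's theorem the preadjoint of $\Psi^2$ is compact. By \eqref{conv} it induces the compact operator $\Theta(k)=e^2ke^2$ on $E$. Since $\|\Theta^n(e)\|_E\geq\|e^{4n+1}\|\geq r^{4n+1}$, the spectral radius of $\Theta$ is positive. Hence there are $\lambda\neq0$ and a non-zero $k\in E$ such that $e^2ke^2=\lambda k$.

The operator $e$ is compact, so it has a Riesz projection $P$ of finite rank such that the spectral radius $r'$ of $e(1-P)$ satisfies $(rr')^2<|\lambda|$. Then
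\[
(1-P)k=\lambda^{-n}\bigl(e(1-P)\bigr)^{2n}ke^{2n}\xrightarrow[n\to\infty]{}0.
\]
Thus $k=Pk$ has finite rank. The second assertion follows from Proposition \ref{frsplit}.
\end{proof}

\section{Bicrossed products}\label{bicSect}

Let $G_1,G_2$ be closed subgroups of a second countable locally compact group $G$ such that $G_1\cap G_2$ is trivial and $G_1G_2$ has full measure. Almost every $w\in G$ factors as $w=p_1(w)p_2(w)$ with $p_i(w)\in G_i$. We use the following facts from \cite[Section 3]{BSV} (see also \cite[Subsection 7.1]{KS}). The map $(s,g)\mapsto sg$ is an isomorphism of measure classes $G_2\times G_1\to G$. There is a locally compact quantum group $\GG$, the \emph{bicrossed product}, such that $\sH=\Ltwo(G_2\times G_1)$ and
\begin{itemize}
\item[$\blacktriangleright$] $\sM$ is generated by the functions of $p_1(sg)$ and the left shifts of the variable $s\in G_2$,
\item[$\blacktriangleright$] $\hh\sM$ is generated by the functions of $p_2(sg)$ and the right shifts of the variable $g\in G_1$.
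\end{itemize}
It is semi-regular if and only if $(s,g)\mapsto sg$ is a homeomorphism onto an open subset of $G$.

\subsection{The semi-regular case}

\begin{theorem}\label{semi}
A semi-regular bicrossed product $\GG$ has the finite rank property. Consequently every embeddable \wst-quantum $\GG$-space is split.
\end{theorem}

\begin{proof}
We regard elements of $\sH$ as functions on the open set $G_2G_1$. The formulas $(L_s\zeta)(w)=\zeta(s^{-1}w)$ and $(R_g\zeta)(w)=\zeta(wg)$ define operators $L_s\in\sM$ for $s\in G_2$ and $R_g\in\hh\sM$ for $g\in G_1$. Let $\pi$ be the regular representation of $G$, and let $f=\langle\pi(\cdot)v,v'\rangle$ be a non-zero coefficient with compact support in $G_2G_1$. By semi-regularity, the function
\[
m_{s,g}(w)=f(sw)f(wg)
\]
vanishes identically for $(s,g)$ outside a compact set $C\subset G_2\times G_1$. Using left Haar measures, put $k=\int_CL_sm_{s,g}R_g\,ds\,dg$. For $w\in G_2G_1$, left invariance gives
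\[
(k\zeta)(w)=f(w)\iint(f\zeta)(s^{-1}wg)\,ds\,dg=f(w)\iint(f\zeta)(s^{-1}g)\,ds\,dg.
\]
So $k$ has rank one.

For $i=1,2$ let $\Pi_i$ be the unitary on $\sH\tens\Ltwo(G)\tens\Ltwo(G)$ given by the function $w\mapsto(\pi\tens\pi)(p_i(w))$. Put $\sL=\Ltwo(G)\tens\Ltwo(G)\tens\Ltwo(C)$. The bounded functions
\[
X(s,g)=(L_s\tens\pi(s)\tens1)\Pi_1,\qquad Y(s,g)=\Pi_2(R_g\tens1\tens\pi(g))
\]
on $C$ define $X\in\sM\vtens\B(\sL)$ and $Y\in\hh\sM\vtens\B(\sL)$. Since $p_1(w)p_2(w)=w$, we have $k=(\id\tens\phi)(XY)$ for $\phi=\omega_{v\tens v\tens1,\,v'\tens v'\tens1}$.
\end{proof}

\subsection{A space which is not split}

We will use a quantum group of the adelic type introduced in \cite{BSV}. We first construct two commuting projections which are perfectly correlated in a certain state. An infinite product will then produce singular measures, as in Kakutani's theorem.

For $n\geq2$ let $F_n=\FF_{2^n}((t))$ and $\cO_n=\FF_{2^n}[[t]]$, and denote the reduction $\cO_n\to\FF_{2^n}$ by $x\mapsto\bar x$. Normalize the Haar measure so that $\cO_n$ has measure $1$. The set
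\[
S_n=\bigl\{(x,y)\in\cO_n^2\ \big|\ 0,1,\bar x,\bar y\text{ are pairwise distinct}\bigr\}
\]
has measure $(1-2\cdot2^{-n})(1-3\cdot2^{-n})>0$. Let $\xi_n\in\Ltwo(F_n^2)$ be its normalized characteristic function. By \emph{dilations about $c$} we mean the unitaries induced by the maps $(x,y)\mapsto\bigl(c+a(x-c),c+a(y-c)\bigr)$ with invertible $a$.

\begin{lemma}\label{local}
There are commuting projections $e_n,f_n$ on $\Ltwo(F_n^2)$ such that
\begin{enumerate}
\item\label{l1} $e_n$ commutes with functions of $y$ and dilations about $0$, while $f_n$ commutes with functions of $x$ and dilations about $1$,
\item\label{l2} $e_n\xi_n=f_n\xi_n$ and $\|e_n\xi_n\|^2=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\FF_2((t))$ and identify $F_n$ with $K\times K^{n-1}$ as a vector space over $K$. By a line we mean an affine $K$-line in $F_n$. Almost every pair $(x,y)$ can be written uniquely as
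\[
x=(s,u+sv),\qquad y=(s',u+s'v),\qquad s,s'\in K,\quad u,v\in K^{n-1}.
\]
Here $(u,v)$ parametrizes the line $\ell$ through $x$ and $y$, and $s,s'$ are affine coordinates on $\ell$. For fixed $s\neq s'$ the substitution is linear in $(u,v)$. So, up to a constant, $dx\,dy=|s-s'|_K^{n-1}\,du\,dv\,ds\,ds'$ (the Blaschke-Petkantschin formula). Multiplication by the square root of this density identifies
\[
\Ltwo(F_n^2)=\int^\oplus\Ltwo(\ell)\tens\Ltwo(\ell)\,d\ell,\qquad d\ell=du\,dv.
\]
Almost every $\ell$ avoids $0$ and $1$. For $c\in\{0,1\}$ let $B_c(\ell)$ be the set of points of $\ell$ nearest to $c$, with respect to the absolute value of $F_n$. It is a non-empty compact open subset of $\ell$. Let $P_c(\ell)$ be the projection of $\Ltwo(\ell)$ onto the multiples of its characteristic function. Define commuting projections
\[
e_n=\int^\oplus P_0(\ell)\tens1\,d\ell,\qquad f_n=\int^\oplus1\tens P_1(\ell)\,d\ell.
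\]

Ad \eqref{l1}. Functions of $y$ act on the second tensor factor, so they commute with $e_n$. Multiplication by $a\in F_n^\times$ maps $\ell$ affinely onto $a\ell$, and $B_0(\ell)$ onto $B_0(a\ell)$. The induced unitary $w_\ell\colon\Ltwo(\ell)\to\Ltwo(a\ell)$ therefore intertwines $P_0(\ell)$ and $P_0(a\ell)$. The dilation maps the fiber over $\ell$ to the fiber over $a\ell$ by a scalar multiple of $w_\ell\tens w_\ell$, so it commutes with $e_n$. The argument for $f_n$ is the same.

Ad \eqref{l2}. Suppose that $\ell\times\ell$ contains a point $(x,y)\in S_n$. Then $y-x$ is a unit of $\cO_n$, so
\[
\ell\cap\cO_n=x+\FF_2[[t]]\,(y-x).
\]
This set is the union of two balls $B'$ and $B''$ of equal measure, whose points reduce to $\bar x$ and $\bar y$ respectively. All these points are at distance $1$ from both $0$ and $1$, and the other points of $\ell$ are further away. Hence $B_0(\ell)=B_1(\ell)=B'\cup B''$.

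Moreover $S_n\cap(\ell\times\ell)=(B'\times B'')\cup(B''\times B')$, and $|s-s'|_K$ is constant on this set. Let $\beta',\beta''$ be the normalized characteristic functions of $B',B''$ and put $\beta_\pm=(\beta'\pm\beta'')/\sqrt2$. The component of $\xi_n$ over $\ell$ is then a multiple of
\[
\beta'\tens\beta''+\beta''\tens\beta'=\beta_+\tens\beta_+-\beta_-\tens\beta_-.
\]
Both $P_0(\ell)\tens1$ and $1\tens P_1(\ell)$ map this vector to $\beta_+\tens\beta_+$, which proves \eqref{l2}.
\end{proof}

Let $\cA$ be the restricted product of the fields $F_n$, $n\geq2$, with respect to the rings $\cO_n$. The non-units of $\cO_n$ have measure $2^{-n}$. By the Borel-Cantelli lemma the group $\cA^\times$ has full measure in $\cA$, and its Haar measure is equivalent to the additive one. Let $G=\cA\rtimes\cA^\times$ be the group of affine maps $r\mapsto ar+b$ of $\cA$. Let $G_1$ and $G_2$ be the stabilizers of $0$ and of $1$. Their intersection is trivial, and $G_1G_2=\{w\mid w(1)\in\cA^\times\}$ has full measure.

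\begin{theorem}\label{counter}
Let $\GG$ be the bicrossed product of the above pair. Then there is an embeddable \wst-quantum $\GG$-space which is not split.
\end{theorem}

\begin{proof}
Parametrize $(s,g)\in G_2\times G_1$ by
\[
s(r)=1+x^{-1}(r-1),\qquad g(r)=(1-y)r.
\]
This identifies $\sH$ with $\Ltwo(\cA^2)$. The element $p_1(w)$ determines and is determined by $w(1)$, and the same is true of $p_2(w)$ and $w^{-1}(0)$. We have
\[
(sg)(1)=1-\frac yx,\qquad(sg)^{-1}(0)=\frac{1-x}{1-y}.
\]
Thus $\sM$ is generated by the functions of $x/y$ and the substitutions $x\mapsto ax$. In the coordinates $(x/y,y)\in\cA^\times\times\cA^\times$ this says that $\sM=\B(\Ltwo(\cA^\times))\tens1$. Hence $\sM$ is the commutant of the functions of $y$ and the dilations about $0$. The symmetry $(x,y)\mapsto(1-y,1-x)$ shows that $\hh\sM$ is the commutant of the functions of $x$ and the dilations about $1$.

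For each $n$ the space $\Ltwo(F_n^2)$ is a tensor factor of $\Ltwo(\cA^2)$, and we let $e_n$ and $f_n$ act on this factor. All these projections commute. By Lemma \ref{local}\eqref{l1} we have $e_n\in\sM$ and $f_n\in\hh\sM$. Put
\[
\sN=\sM\cap\{f_n\mid n\geq2\}'.
\]
Since $V$ commutes with $1\tens f_n$, we have $\Delta(\sN)\subset\sM\vtens\sN$. So $\sN$ defines an embeddable \wst-quantum $\GG$-space $\XX$, and $e_n\in\sN$, $f_n\in\dd\sN$ for all $n$.

The set $\prod_nS_n\subset\cA^2$ has measure $\prod_{n\geq2}(1-2\cdot2^{-n})(1-3\cdot2^{-n})>0$. Let $\xi$ be its normalized characteristic function. For every $m$ it has $\xi_2\tens\dots\tens\xi_m$ as a tensor factor. Consider the commutative von Neumann algebras $\mathsf E=\{e_n\}''$ and $\mathsf F=\{f_n\}''$, and let $p\in\mathsf E$ and $q\in\mathsf F$ be the supports of the restrictions of $\omega_\xi$. The projections
\[
d_m=\prod_{n=2}^m\bigl(e_n\tens f_n+(1-e_n)\tens(1-f_n)\bigr)
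\]
decrease to a projection $d\in\mathsf E\vtens\mathsf F$. By Lemma \ref{local}\eqref{l2} we have $(\omega_\xi\tens\omega_\xi)(d_m)=2^{1-m}$. Hence $(\omega_\xi\tens\omega_\xi)(d)=0$, which means that $d(p\tens q)=0$.

Suppose that multiplication extends to a normal homomorphism $\pi\colon\sN\vtens\dd\sN\to\B(\sH)$. Since $e_n\xi=f_n\xi$ for all $n$, we have $\pi(d_m)\xi=\xi$, and so $\pi(d)\xi=\xi$. Also $\pi(p\tens q)\xi=pq\xi=\xi$. Therefore $\xi=\pi\bigl(d(p\tens q)\bigr)\xi=0$, which is a contradiction.
\end{proof}

By Theorem \ref{equiv}, no normal state of $\B(\Ltwo(\GG))$ restricts to a product state on $\Linf(\XX)$ and $\Linf(\dd\XX)$ for this $\XX$, and there is no measurable cross-section in the sense of condition \eqref{e3}. By Example \ref{easy}, neither $\XX$ nor $\dd\XX$ is of quotient type.

\end{document}
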